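\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,url}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\DeclareMathOperator{\Cdet}{Cdet}
\DeclareMathOperator{\Vdet}{Vdet}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Id}{Id}
\newcommand{\kk}{\Bbbk}
\newcommand{\cA}{\mathcal A}
\newcommand{\cP}{\mathcal P}
\newcommand{\UT}{\mathrm{UT}_2}
\newcommand{\VBP}{\mathsf{VBP}}
\newcommand{\VNP}{\mathsf{VNP}}

\title{Noncommutative determinants with small branching programs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Chien and Sinclair asked over which algebras the Cayley determinant needs large algebraic branching programs. We answer this for all finitely generated algebras in characteristic zero: the size is polynomial if the algebra is Lie nilpotent, and is exactly $2^n$ otherwise. For arbitrary algebras there is one more case, governed by the Grassmann algebra. We prove that it is hard unless the permanent has programs of size $2^{n^{o(1)}}$, and that an unconditional proof for the Grassmann algebra would separate $\VBP$ from $\VNP$.

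The algorithm starts from a sum over closed walks, which Pak and Soskin used for quantum matrices. The reduction compares the row order of a product with the order along closed walks.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Foreword}
When the entries of a matrix $A=(a_{ij})$ do not commute, the terms of its determinant depend on the order of the factors. The oldest convention is to multiply them row by row. This gives the \emph{Cayley determinant}
\[
\Cdet(A)\,:=\,\sum_{\sigma\in S_n}\sign(\sigma)\,a_{1\sigma(1)}\cdots a_{n\sigma(n)}.
\]
For commuting entries, Mahajan and Vinay \cite{MV97} computed it by an \emph{algebraic branching program} (ABP) of size $O(n^3)$. For free variables, Nisan \cite{Nis91} showed that the optimal size is $2^n$.

Between these extremes lie all the algebras which satisfy some polynomial identities. Chien and Sinclair \cite{CS07} proved exponential lower bounds for many of them, including matrix algebras, quaternions and Clifford algebras in characteristic zero. They asked which algebras force the ABP to be large.

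Later work moved from ABP size to running time. By theorems of Chien, Harsha, Sinclair and Srinivasan \cite{CHSS11} and of Bl\"aser \cite{Bla15}, the determinant over a finite-dimensional $\mathbb Q$-algebra is computable in polynomial time if the algebra is commutative modulo its radical, and is $\#\mathsf P$-hard otherwise. This does not answer the original question. The algorithms work with the coordinates of the entries, which an ABP cannot see, and the hardness results say nothing about an algebra such as the Grassmann algebra.

Recently, Pak and Soskin \cite{PS26} found small ABPs for right-quantum matrices. They read the Mahajan--Vinay sum over closed walks as a noncommutative polynomial, and passed from the row order to the walk order by swapping neighboring factors. For quantum matrices, the errors made by these swaps cancel. In a general algebra they need not cancel, and our algorithm corrects the same sum by commutator terms.

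\smallskip

\subsection{Our results}
All algebras are associative with~$1$, over an infinite field~$\kk$. Denote by $L_\cA(n)$ the least size of an ABP with coefficients in $\kk$ which agrees with $\Cdet$ on all $n\times n$ matrices over~$\cA$. The algebra $\cA$ is \emph{Lie nilpotent} if all iterated commutators of some fixed length vanish in it. Its \emph{commutator ideal} is generated by the elements $[x,y]=xy-yx$.

\begin{thm}[Main theorem]\label{t:main}
Let $\cA$ be an algebra over a field of characteristic zero.
\begin{enumerate}
\item If $\cA$ is not Lie nilpotent, then $L_\cA(n)=2^n$ for all~$n$.
\item If $\cA$ is Lie nilpotent and its commutator ideal is nilpotent, then $L_\cA(n)$ is bounded by a polynomial.
\item If $\cA$ is Lie nilpotent and its commutator ideal is not nilpotent, then $L_\cA(n)$ is not bounded by a polynomial, unless the commutative permanent has ABPs of size $2^{n^{o(1)}}$.
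\end{enumerate}
\end{thm}

Part (1) is in essence the bound of Chien and Sinclair; we give a short proof which identifies its exact range. Parts (2) and (3) are, to our knowledge, new. The third case cannot occur for finitely generated algebras, and there the answer is unconditional.

\begin{cor}\label{c:fg}
Let $\cA$ be finitely generated over a field of characteristic zero, or finite-dimensional over any infinite field. If $\cA$ is Lie nilpotent, then $L_\cA(n)$ is bounded by a polynomial. Otherwise, $L_\cA(n)=2^n$.
\end{cor}

For example, the size is polynomial for the upper triangular matrices of a fixed size with constant diagonal, and for the group algebra of a finite $p$-group in characteristic~$p$. For the algebra $\UT$ of all upper triangular $2\times2$ matrices it is $2^n$, although the running time is polynomial.

Part (3) is conditional. The next theorem shows that the condition cannot be removed without proving Valiant's conjecture $\VBP\ne\VNP$. Let $E$ be the \emph{Grassmann algebra}, generated by $\eta_1,\eta_2,\ldots$ with $\eta_i\eta_j=-\eta_j\eta_i$. It belongs to the third case.

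\begin{thm}[Grassmann algebra]\label{t:grass}
Let $\kk$ have characteristic zero.
\begin{enumerate}
\item If $L_E(n)$ is bounded by a polynomial, then the commutative permanent has ABPs of size $2^{n^{o(1)}}$.
\item If the commutative permanent has ABPs of polynomial size, then $L_E(n)$ is bounded by a polynomial.
\end{enumerate}
\end{thm}

\medskip

\section{Background}

\subsection{Noncommutative determinants}
The question in \cite{CS07} was motivated by estimators for the permanent which use determinants over Clifford algebras \cite{CRS03}. Arvind and Srinivasan \cite{AS18} proved that the Cayley determinant in free variables is as hard as the permanent. Gentry \cite{Gen14} gave a short hardness proof over fixed algebras, by running a computation along the rows. Our reduction also exploits the row order, but has only signs at its disposal.

Our algorithm has two sources. From \cite{PS26} we take the sum over closed walks as a first approximation to $\Cdet$. From \cite{CHSS11} we take the idea of treating boundedly many noncommuting factors by brute force, which leaves a commutative minor. The relations in \cite{PS26} are imposed on the entries of one matrix, while our entries range over the whole algebra, so neither result contains the other.

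\smallskip

\subsection{Polynomial identities}\label{ss:PI}
Let $\Id(\cA)$ be the set of noncommutative polynomials which vanish identically on~$\cA$. The \emph{codimension} $c_n(\cA)$ is the dimension of the space of multilinear polynomials in $x_1,\ldots,x_n$ modulo $\Id(\cA)$. The algebra is \emph{Engel} if it satisfies an identity $(\ad x)^m(y)=0$, where $(\ad x)(y)=[x,y]$. We need three classical theorems, all in characteristic zero.
\begin{itemize}
\item[(K)] \emph{Kemer}, see \cite[\S7.2]{GZ05}: $c_n(\cA)$ is bounded by a polynomial if and only if $\Id(\cA)\not\subseteq\Id(E)$ and $\Id(\cA)\not\subseteq\Id(\UT)$.
\item[(Z)] \emph{Zelmanov} \cite{Zel88}: an Engel algebra is Lie nilpotent.
\item[(J)] \emph{Jennings} \cite{Jen47}: a finitely generated Lie nilpotent algebra has a nilpotent commutator ideal.
\end{itemize}
The expansion in $\S$\ref{ss:proper} is a version of the commutator expansions of Kapranov \cite{Kap98}. The description of polynomials on $E$ by even differential forms, used in Section~\ref{s:converse}, is the Fedosov product, see \cite{FS07}.

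\smallskip

\subsection{Complexity aspects}
The class $\VBP$ consists of the families of commutative polynomials with ABPs of polynomial size. In characteristic zero, the permanent lies in $\VBP$ if and only if $\VBP=\VNP$, see \cite{Val79,Bur00}. The best known ABPs for the permanent have size $2^{\Theta(n)}$. For recent lower bounds on general noncommutative circuits, see \cite{Raz26,NC26}. The use of routing to pack a long computation into few large variables, as in $\S$\ref{ss:sort}, is familiar from parameterized complexity \cite{Mar10}.

\medskip

\section{Definitions and the setup}

\subsection{Basic notation}
Let $[n]=\{1,\ldots,n\}$. The first index of $a_{ij}$ is the row. We also write $a_v$ with $v\in[n]^2$. Let $[x_1,\ldots,x_k]:=[[x_1,\ldots,x_{k-1}],x_k]$. Since $\kk$ is infinite, every multihomogeneous component of an identity is an identity, and identities survive extension of scalars to any commutative $\kk$-algebra.

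\smallskip

\subsection{Branching programs}
A \emph{program} is an acyclic digraph with a source and a sink, whose edges are labeled by affine linear forms. It computes the sum, over all paths from the source to the sink, of the product of the labels in the order of the path. Its \emph{size} is the number of vertices. An \emph{ABP} is a program with levels $0,\ldots,n$, in which the edges join consecutive levels, the labels are homogeneous, and the extreme levels consist of the source and the sink.

The component of degree $n$ of a program of size $s$ is computed by an ABP of size at most $(n+1)s$. Hence we may use programs to prove upper bounds on $L_\cA(n)$. Sizes add, up to a constant, under sums and products. A program for a commutative polynomial $g$ can also be read in free variables. It then computes a \emph{lift} of~$g$, that is, a polynomial with commutative image~$g$.

\smallskip

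\subsection{Clow sequences}
A \emph{clow} is a closed walk $(c_1,\ldots,c_\ell)$ in $[n]$ whose \emph{head} $c_1$ is smaller than all other $c_i$. Its weight is $a_{c_1c_2}a_{c_2c_3}\cdots a_{c_\ell c_1}$. Consider sequences of clows with increasing heads and total length~$n$. Following \cite{PS26}, \emph{Valiant's determinant} $\Vdet(A)$ is the sum over such sequences of the ordered product of their weights, with the sign $(-1)^{n-k}$ for $k$ clows. It is a lift of the commutative determinant, and it has an ABP of size $O(n^3)$ in the free algebra \cite{MV97,PS26}.

\begin{ex}\label{ex:three}
For $n=3$, in the free algebra we have:
\[
\aligned
\Cdet(A)-\Vdet(A)\ =\ \ &a_{13}\bigl([a_{31},a_{22}]+[a_{21},a_{32}]\bigr)\\
&+\,a_{12}[a_{21},a_{22}]\,+\,a_{13}[a_{31},a_{33}]\,+\,a_{23}[a_{32},a_{33}].
\endaligned
\]
The right-quantum relations of \cite{PS26} make each of the four summands vanish. In a general algebra, these summands have to be computed.
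\end{ex}

\smallskip

\subsection{Proper polynomials}\label{ss:proper}
Fix a finite ordered set of free variables. Let $\cP$ be the subalgebra generated by $1$ and the commutators of length at least two in these variables. Its elements are called \emph{proper}, and $\cP_k$ denotes its component of degree~$k$. By the Poincar\'e--Birkhoff--Witt theorem, every polynomial has a unique expansion
\begin{equation}\label{eq:PBW}
f\,=\,\sum_m m\,p_m,\qquad p_m\in\cP,
\end{equation}
where $m$ runs over the monomials whose letters are in nondecreasing order \cite[\S4.3]{Dre00}. We say that $\cA$ has \emph{order at most $d$} if all homogeneous proper polynomials of degree greater than $d$, in any number of variables, are identities of~$\cA$.

Replace each variable $a_v$ by $\alpha_v+y_v$, where the $\alpha_v$ are central and the $y_v$ are free. Denote by $f^{(k)}$ the part of $f(\alpha+y)$ of degree $k$ in~$y$, and let
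\[
J_k\,:=\,\{f\,:\,f^{(0)}=\dots=f^{(k-1)}=0\}.
\]
These are ideals, and $J_kJ_\ell\subseteq J_{k+\ell}$. A proper polynomial satisfies $p(\alpha+y)=p(y)$.

\begin{lemma}\label{l:jet}
If $f\in J_k$, then $f^{(k)}\in\kk[\alpha]\otimes\cP_k(y)$. If $\cA$ has order at most $d$, then $J_{d+1}\subseteq\Id(\cA)$, and the commutator ideal of $\cA$ is nilpotent.
\end{lemma}

\begin{proof}
Let $f\ne0$, and let $j$ be the least degree of a nonzero component $p_{m,j}$ of some $p_m$ in \eqref{eq:PBW}. Since $f(\alpha+y)=\sum_m m(\alpha+y)\,p_m(y)$, we have $f\in J_j$ and
\[
f^{(j)}\,=\,\sum_m m(\alpha)\,p_{m,j}(y)\,\ne\,0.
\]
Thus $f\in J_k$ implies $j\ge k$, which gives the first claim. For $k=d+1$, it shows that all $p_m$ are identities. Finally, every product $u_0[x_1,x_2]u_1\cdots[x_{2k-1},x_{2k}]u_k$ lies in $J_{2k}$, so it is an identity when $2k>d$.
\end{proof}

\medskip

\section{Proof outline}

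\subsection{Two lemmas}
The first lemma is a rank argument. We show that only an Engel identity can hide which letters of a word come before a given position.

\begin{lemma}\label{l:lower}
If $\cA$ is not Engel, then $L_\cA(n)=2^n$.
\end{lemma}

The second lemma starts from $\Vdet$ and corrects it, as in Example~\ref{ex:three}. Each correction is a product of commutators whose coefficient can again be computed from clow sequences. The corrections make errors of their own, but of higher order.

\begin{lemma}[Correction lemma]\label{l:upper}
If $\cA$ has order at most $d$, then $L_\cA(n)=O(n^{2d+4})$, where the constant depends only on~$d$.
\end{lemma}

In the Grassmann algebra the corrections never stop. There, sorting a closed walk into the row order produces a sign, and this sign can compare two distant steps of the walk. This is the source of hardness in Theorem~\ref{t:grass}.

\smallskip

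\subsection{Proof of Main Theorem~\ref{t:main}}
Part (1) follows from (Z) and Lemma~\ref{l:lower}. Now let $\cA$ be Lie nilpotent. The algebra $\UT$ is not Engel, since $[e_{11},e_{12}]=e_{12}$. Hence $\Id(\cA)\not\subseteq\Id(\UT)$. There are two cases.

First, suppose that $\Id(\cA)\not\subseteq\Id(E)$. By (K), the codimensions are bounded by a polynomial. We have $c_n(\cA)=\sum_k\binom nk\gamma_k$, where $\gamma_k$ is the dimension of the space of multilinear proper polynomials in $k$ variables modulo $\Id(\cA)$, see \cite[\S4.3]{Dre00}. Therefore, there is a $d$ such that $\gamma_k=0$ for all $k>d$. The linearization of a proper polynomial is proper, so $\cA$ has order at most~$d$. By Lemmas~\ref{l:jet} and~\ref{l:upper}, the commutator ideal is nilpotent and $L_\cA(n)$ is bounded by a polynomial.

Second, suppose that $\Id(\cA)\subseteq\Id(E)$. The commutator ideal of $\cA$ is not nilpotent, because $[\eta_1,\eta_2]\cdots[\eta_{2k-1},\eta_{2k}]\ne0$ for all~$k$. Every ABP which is correct over $\cA$ is correct over $E$, so $L_\cA(n)\ge L_E(n)$, and Theorem~\ref{t:grass}(1) applies.

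Thus the two cases are exactly those of parts (2) and~(3). \qed

\smallskip

\subsection{Proof of Corollary~\ref{c:fg}}
For finitely generated algebras in characteristic zero, combine Theorem~\ref{t:main} with~(J). Let $\cA$ be finite-dimensional. If it is not Engel, then it is not Lie nilpotent, and Lemma~\ref{l:lower} applies.

If it is Engel, extend the scalars to the algebraic closure $K$. An idempotent $e$ satisfies $(\ad e)^3=\ad e$, so it is central. Hence $K\otimes\cA$ is a direct product of local algebras $K\cdot1+N$, with $N^{d+1}=0$ for a common~$d$. Proper polynomials ignore the scalar parts of their arguments, so $\cA$ has order at most~$d$. In particular it is Lie nilpotent, and Lemma~\ref{l:upper} applies. \qed

\smallskip

\subsection{Structure of the paper}
Lemmas~\ref{l:lower} and~\ref{l:upper} are proved in Sections~\ref{s:lower} and~\ref{s:upper}. The two parts of Theorem~\ref{t:grass} are proved in Sections~\ref{s:hard} and~\ref{s:converse}. These four sections are independent of each other. Section~\ref{s:final} lists some open problems.

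\medskip

\section{Proof of Lemma~\ref{l:lower}}\label{s:lower}

The ABP whose vertices are the sets of columns used so far has size $2^n$, see \cite{Nis91}. It remains to prove the lower bound.

Let $I\subseteq\kk[s,t]$ consist of the polynomials $\varphi=\sum\varphi_{ij}s^it^j$ for which $\sum\varphi_{ij}\,x^iyx^j$ is an identity of~$\cA$. This is an ideal. It is stable under the substitutions $(s,t)\mapsto(\lambda+\mu s,\lambda+\mu t)$ with $\lambda,\mu\in\kk$, since we may replace $x$ by $\lambda+\mu x$.

We claim that $I=0$. Suppose that $0\ne\varphi\in I$, and let $(s_0,t_0)$ be a common zero of $I$ over the algebraic closure. The polynomial $\varphi(\lambda+\mu s_0,\lambda+\mu t_0)$ vanishes for all $\lambda,\mu\in\kk$, and hence identically. If $s_0\ne t_0$, this is an invertible change of variables, and $\varphi=0$. Thus all common zeros have $s_0=t_0$. By the Nullstellensatz, $(s-t)^m\in I$ for some~$m$. This is an Engel identity, a contradiction.

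Let $\alpha_v,\beta_v,z_v$ be commuting variables. Define linear maps $\partial_v$ on the free algebra by
\[
\partial_v(a_{v_1}\cdots a_{v_\ell})\,:=\,\sum_{i\,:\,v_i=v}\alpha_{v_1}\cdots\alpha_{v_{i-1}}\,\beta_{v_{i+1}}\cdots\beta_{v_\ell}.
\]
Let $h\in\Id(\cA)$. Give $\alpha,\beta$ values in $\kk$, and substitute $a_u=\alpha_u+(\beta_u-\alpha_u)x+\delta_{uv}\,y$ into~$h$. The part linear in $y$ is an identity, which means that
\[
(\partial_vh)\bigl(\alpha+(\beta-\alpha)s,\ \alpha+(\beta-\alpha)t\bigr)\,\in\,I\,=\,0.
\]
Setting $s=0$ and $t=1$, we get $(\partial_vh)(\alpha,\beta)=0$ for all $\alpha,\beta$. Thus $\partial_vh=0$.

For $0\le k<n$, let $\Phi_k(f)$ be the part of $\sum_vz_v\,\partial_vf$ of degree $k$ in~$\alpha$. Suppose that an ABP computes $f$ with $f-\Cdet\in\Id(\cA)$. By the above, $\Phi_k(f)=\Phi_k(\Cdet)$. If level $k$ has $w$ vertices, then $f=\sum_{i=1}^wf_ig_i$ with $\deg f_i=k$. Hence $\Phi_k(f)$ is a sum of $w$ products of a polynomial in $\alpha$ and a polynomial in $z,\beta$.

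On the other hand, $\Phi_k(\Cdet)$ is the commutative determinant with the first $k$ rows taken from $\alpha$, the next row from $z$, and the remaining rows from~$\beta$. Its Laplace expansion along the first $k$ rows has $\binom nk$ terms. The left factors are linearly independent, and so are the right factors. Therefore $w\ge\binom nk$. Summing over $k$ and adding the sink gives~$2^n$. \qed

\medskip

\section{Proof of Correction Lemma~\ref{l:upper}}\label{s:upper}

The \emph{content} of a word is the multiset of its letters. Choose a basis of $\cP_0\oplus\dots\oplus\cP_d$ which contains $1$, and in which every element is a combination of words with the same content. There are $O(n^{2d})$ basis elements, and at most $k!$ of them have a given content of size~$k$.

By induction on $k=0,\ldots,d+1$, we construct polynomials $G_p$ for all basis elements $p$ of degree less than $k$, with two properties. Each $G_p$ has a program of size at most $C_kn^3$, where $C_k$ depends only on $k$, and
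\begin{equation}\label{eq:residual}
r_k\,:=\,\Cdet(A)\,-\sum_{\deg p<k}G_p\,p\ \in\ J_k.
\end{equation}
For $k=0$ there is nothing to prove. For $k=1$, take $G_1=\Vdet(A)$.

Suppose that \eqref{eq:residual} holds for some $1\le k\le d$. By Lemma~\ref{l:jet}, we can write
\[
r_k^{(k)}\,=\,\sum_{\deg p=k}g_p(\alpha)\,p(y).
\]
Let $G_p$ be any lift of $g_p$. Then $(G_p\,p)(\alpha+y)$ equals $g_p(\alpha)\,p(y)$ plus terms of higher degree in~$y$. Hence $r_{k+1}\in J_{k+1}$. It remains to find a commutative program of size $O(n^3)$ for each $g_p$.

For a word $w=v_1\cdots v_j$, denote by $[w]f\in\kk[\alpha]$ the coefficient of $y_{v_1}\cdots y_{v_j}$ in $f(\alpha+y)$. The basis elements of a given content are linearly independent. Thus $g_p$ is a linear combination of the polynomials $[w]r_k$, where $w$ runs over the at most $k!$ words with the content of~$p$. We treat the terms of \eqref{eq:residual} separately.

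First, $[w]\Cdet(A)$ is zero unless the letters of $w$ have increasing rows and distinct columns. In that case it is, up to sign, the minor of $\alpha$ obtained by deleting these rows and columns. Valiant's determinant of the submatrix computes it in size $O(n^3)$.

Second, let $p'$ be a basis element of degree less than~$k$. Write $w=w'w''$, where $w''$ has length $\deg p'$. Then $[w](G_{p'}\,p')$ is a scalar multiple of $[w']G_{p'}$. It vanishes unless the content of $p'$ is contained in that of $w$, which leaves at most $2^kk!$ choices of~$p'$.

To compute $[w']G_{p'}$, take copies $0,1,\ldots,|w'|$ of the program for $G_{p'}$. Within each copy, evaluate the labels at~$\alpha$. For every edge $u\to u'$, add an edge from $u$ in copy $j-1$ to $u'$ in copy $j$, labeled by the coefficient of the $j$-th letter of $w'$ in the original label. The paths from the first source to the last sink sum to $[w']G_{p'}$, and the size is at most $(k+1)C_kn^3$.

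Thus $g_p$ is a linear combination of boundedly many programs of size $O(n^3)$, which completes the induction. By Lemma~\ref{l:jet}, we have $r_{d+1}\in\Id(\cA)$. Each basis element $p$ has a program of bounded size, so $\sum_pG_p\,p$ has a program of size $O(n^{2d+3})$. Passing to an ABP costs a factor of $n+1$. \qed

\medskip

\section{Hardness over the Grassmann algebra}\label{s:hard}

In this section, $\kk$ has characteristic zero and $R=\kk[b_{ij}]$ is a commutative polynomial ring. Let $E_m\subset E$ be generated by $\eta_1,\ldots,\eta_m$. For $X\subseteq[m]$, let $\eta_X$ be the product of the $\eta_j$, $j\in X$, in increasing order. For $u\in R\otimes E_m$, let $\langle u\rangle\in R$ be the coefficient of $\eta_{[m]}$.

\subsection{Swap lemma}
A \emph{read-twice sum} of type $(M,N,D,S)$ is a polynomial
\begin{equation}\label{eq:rt}
P\,=\,\sum_{v\in[N]^M}V_1(v_{e_1})\,V_2(v_{e_2})\cdots V_{2M}(v_{e_{2M}})\ \in\ R.
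\end{equation}
Here every element of $[M]$ occurs exactly twice among $e_1,\ldots,e_{2M}$. Each $V_t(z)$ is a $D_{t-1}\times D_t$ matrix over $R$, where $D_0=D_{2M}=1$ and $D_t\le D$. All entries have programs of size at most~$S$.

\begin{lemma}[Swap lemma]\label{l:swap}
For every such $P$, there is a matrix $A$ over $R\otimes E_{2M}$ with at most $1+2MND$ rows, such that $\Cdet(A)=P\,\eta_{[2M]}$. Every entry of $A$ is a polynomial with a program of size at most $NS+2$, multiplied by $1$ or by a generator.
\end{lemma}

\begin{proof}
Define an $N\times N$ matrix $Q$ by $Q(z,z')=1$ for $z\le z'$, and $Q(z,z')=-1$ otherwise. The differences of consecutive rows, and the sum of the first and last rows, are twice the standard basis vectors. Hence $Q$ is invertible.

Let $t(e)<t'(e)$ be the two positions where $e\in[M]$ occurs. Put $U_{t(e)}=V_{t(e)}$, and define $U_{t'(e)}$ by $\sum_{z'}Q(z,z')\,U_{t'(e)}(z')=V_{t'(e)}(z)$. The entries of these matrices have programs of size at most $NS+2$, and
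\begin{equation}\label{eq:Qsum}
P\,=\,\sum_{z\in[N]^{2M}}U_1(z_1)\cdots U_{2M}(z_{2M})\,\prod_{e=1}^MQ\bigl(z_{t(e)},z_{t'(e)}\bigr).
\end{equation}
Put $\zeta_{t(e)}=\eta_{2e-1}$ and $\zeta_{t'(e)}=\eta_{2e}$.

Let $A$ be the weighted adjacency matrix of the following digraph. Its vertices are a root $o$, and the triples $(t,z,i)\in[2M]\times[N]\times[D_t]$. Every vertex except $o$ has a loop of weight~$1$. The other arcs are:
\begin{itemize}
\item $o\to(1,z,i)$, of weight $U_1(z)_{1i}$;
\item $(t,z,i)\to(t+1,z',i')$, of weight $U_{t+1}(z')_{ii'}\,\zeta_t$;
\item $(2M,z,1)\to o$, of weight $\zeta_{2M}$.
\end{itemize}
Order the vertices, for both rows and columns, with $o$ first and the triples lexicographically by $(e_t,z,t,i)$.

A permutation with a nonzero term consists of one cycle through $o$, and of fixed points. The cycle visits one vertex $(t,z_t,i_t)$ for each $t$. It has length $2M+1$, so the permutation is even. Along the cycle the generators appear as $\zeta_1,\ldots,\zeta_{2M}$, but in $\Cdet(A)$ they appear in the order of their rows. In that order, the two generators of each $e$ are adjacent, and the pairs come in increasing order of~$e$. Moreover, $\eta_{2e-1}$ precedes $\eta_{2e}$ exactly when $z_{t(e)}\le z_{t'(e)}$. Their product over all $e$ is therefore $\eta_{[2M]}\prod_eQ(z_{t(e)},z_{t'(e)})$. Summing over the cycles gives \eqref{eq:Qsum}.
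\end{proof}

\begin{ex}
Let $M=D=1$ and $N=2$, with $U_1(z)=p_z$ and $U_2(z)=q_z$. The matrix $A$ is $5\times5$. Read along the four cycles, the products add up to $(p_1+p_2)(q_1+q_2)\,\eta_1\eta_2$. Read along the rows, they give
\[
\Cdet(A)\,=\,(p_1q_1+p_1q_2-p_2q_1+p_2q_2)\,\eta_1\eta_2.
\]
A single swap has raised the rank of the bilinear form from one to two.
\end{ex}

\smallskip

\subsection{Sorting lemma}\label{ss:sort}
An \emph{$(m,s)$-presentation} of $P\in R$ is a program of size at most $s$ whose value $u\in R\otimes E_m$ satisfies $\langle u\rangle=P$. Its labels have the form $\ell_0+\sum_{j=1}^m\ell_j\eta_j$, where the $\ell_j$ are affine linear forms in the $b_{ij}$. Recording the set of generators used so far turns it into an ordinary program for $P$ of size at most $2^ms$.

We need two facts on sorting. There is a sorting network on $r\ge2$ wires with $O(r\log^2r)$ comparators \cite{Bat68}. Also, a sorting network sorts blocks: suppose that each wire carries $g$ numbers, and that each comparator splits its $2g$ numbers into the lower half and the upper half. Then the outputs are the consecutive blocks of the sorted list, see \cite[\S5.3.4]{Knu98} and \cite{BS78}.

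\begin{lemma}[Sorting lemma]\label{l:sort}
Let $P$ have an $(m,s)$-presentation, and let $g$ be even, $2\le g<m$. Then $P$ is a read-twice sum with
\[
M\,=\,O\bigl((m/g)\log^2m\bigr)\qquad\text{and}\qquad N,\,D,\,S\,\le\,s\,m^{O(g)}.
\]
\end{lemma}

\begin{proof}
Let $r=\lceil m/g\rceil$. Append a path labeled by $rg-m<g$ new generators after the sink. This at most doubles $m$ and adds fewer than $g$ vertices, so we may assume that $m=rg$.

Write the adjacency matrix of the program as $B+\Theta$, where $B$ is free of generators and $\Theta$ is linear in them. The matrix $B$ is nilpotent. With $K=\sum_iB^i$, the part of the value of degree $m$ in the generators is the source--sink entry of $(K\Theta)^mK$. Expand $(K\Theta)^g=\sum_XW(X)\,\eta_X$, where $X$ runs over the $N=\binom mg$ subsets of $[m]$ of size~$g$. Then
\begin{equation}\label{eq:blocks}
P\,=\,\sum_{X_1,\ldots,X_r}\bigl(W(X_1)\cdots W(X_r)K\bigr)_{\mathrm{source},\,\mathrm{sink}}\ \langle\eta_{X_1}\cdots\eta_{X_r}\rangle.
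\end{equation}
The entries of $W(X)$ and $W(X)K$ have programs of size at most $2^gs$, obtained by recording which elements of $X$ have been used.

Take a sorting network on $r$ wires. The comparators cut the wires into $M=O(r\log^2r)$ segments. Give each segment a variable ranging over the $g$-subsets of $[m]$, with $X_1,\ldots,X_r$ on the input segments.

To a comparator with inputs $X,Y$ and outputs $X',Y'$, assign the following factor. It is zero unless $X\cap Y=\varnothing$ and $X',Y'$ are the lower and upper halves of $X\cup Y$. In that case it is the sign $\varepsilon$ given by $\eta_X\eta_Y=\varepsilon\,\eta_{X'}\eta_{Y'}$. To the $j$-th output segment, assign the factor $1$ if it carries $\{(j-1)g+1,\ldots,jg\}$, and $0$ otherwise.

Fix $X_1,\ldots,X_r$, and sum the product of all these factors over the remaining variables. We claim that the result is $\langle\eta_{X_1}\cdots\eta_{X_r}\rangle$. A comparator with a nonzero factor preserves the multiset union of the blocks. So if the inputs do not partition $[m]$, both quantities vanish. If they do, exactly one assignment makes all comparator factors nonzero, and its outputs are the standard blocks. Since $g$ is even, the elements $\eta_X$ commute with each other. Thus each comparator accounts exactly for the change of sign in the product of the blocks, which proves the claim.

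Substitute this into \eqref{eq:blocks}. Every variable now occurs twice, once for each end of its segment. A scalar function of four variables is a product of four matrices of dimensions at most $N^3$, each depending on one variable: the first three store their arguments, and the last returns the value. Hence we obtain the form \eqref{eq:rt}, with $D\le\max\{s,N^3\}$ and $S\le2^gs$.
\end{proof}

\smallskip

\subsection{Proof of Theorem~\ref{t:grass}(1)}
Suppose that $L_E(\nu)\le\nu^c$ for all $\nu\ge2$. The corresponding ABPs are correct over every $R\otimes E_m$.

Let $P$ have an $(m,s)$-presentation, and let $g$ be even, $2\le g<m$. Apply Lemma~\ref{l:sort} and then Lemma~\ref{l:swap}. This gives a $\nu\times\nu$ matrix $A$ with $\nu\le1+2MND$ and $\langle\Cdet(A)\rangle=P$. Take the ABP for $\Cdet$. It has at most $\nu^{2c}$ edges, each labeled by a linear form in $\nu^2$ entries. Replace every edge by the programs for these entries, placed in parallel. We obtain an $(m',s')$-presentation of $P$ with $m'=2M$, and
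\begin{equation}\label{eq:step}
m'\,\le\,C\,\frac mg\,\log^2m,\qquad\log s'\,\le\,C\,(\log s+g\log m),
\end{equation}
where $C$ depends only on~$c$. The point is that the new presentation has fewer generators, so the step can be repeated.

The permanent of $(b_{ij})$ has a $(2n,O(n^2))$-presentation, since it equals
\[
\Bigl\langle\,\prod_{i=1}^n\,\sum_{j=1}^nb_{ij}\,\eta_{2j-1}\eta_{2j}\Bigr\rangle.
\]
Fix an integer $k\ge1$, let $n$ be large, and put $g=2\lceil n^{1/k}\rceil$. Apply \eqref{eq:step} as long as $m>g$. Each step divides $m$ by at least $n^{1/(2k)}$, so there are at most $2k$ steps. At the end, $m\le g$ and $\log s=O(n^{1/k}\log n)$, where the constant depends on $c$ and~$k$. Thus the permanent has a program of size
\[
2^ms\,=\,2^{O(n^{1/k}\log n)}.
\]
Since $k$ is arbitrary, this completes the proof. \qed

\medskip

\section{Proof of Theorem~\ref{t:grass}(2)}\label{s:converse}

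Let $\Omega$ be the algebra generated by central elements $\xi_v$ and anticommuting elements $\theta_v$, for $v\in[n]^2$. Put $a_v=\xi_v+\theta_v$. Every matrix over $E$ is a homomorphic image of $A=(a_v)$: send $\xi_v$ and $\theta_v$ to the even and odd parts of its entries. So it suffices to find a small program whose value at $A$ is $\Cdet(A)$.

Let $\mathrm d$ be the odd derivation of $\Omega$ with $\mathrm d\xi_v=\theta_v$ and $\mathrm d\theta_v=0$. For even $\omega,\omega'$, we have
\[
(\omega+\mathrm d\omega)(\omega'+\mathrm d\omega')\,=\,\omega''+\mathrm d\omega'',\qquad\text{where}\quad\omega''=\omega\omega'+\mathrm d\omega\,\mathrm d\omega'.
\]
Hence a polynomial in the $a_v$ is determined by its even part, and we only need to match the even parts.

The even part of $\Cdet(A)$ is a sum over a permutation and a set $T$ of rows of even size, from which the factor $\theta$ is taken. Pair the elements of $T$ consecutively, and write $y_{uv}$ for $\theta_u\theta_v$. This expresses the even part as $G(\xi,y)$, for a commutative polynomial $G$ with coefficients $0,\pm1$. The coefficient of a given monomial is computable in polynomial time, so $G\in\VNP$ by Valiant's criterion, see \cite{Bur00}. By the assumption and the completeness of the permanent, $G$ has a program of polynomial size. After subdividing edges, each label is a constant, or a constant times one variable.

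The element $\theta_u\theta_v=\frac12[a_u,a_v]$ is even and central, so we may substitute $\frac12[a_u,a_v]$ for $y_{uv}$. It remains to produce the product $\xi_{v_1}\cdots\xi_{v_k}$ of the other variables on a path. For $T\subseteq[k]$, let $\theta_T$ be the product of the $\theta_{v_t}$, $t\in T$, in increasing order of~$t$. Consider
\begin{equation}\label{eq:Psi}
\Psi\,:=\,\sum_{|T|\ \mathrm{even}}(-1)^{|T|/2}\,\theta_T\prod_{t\notin T}a_{v_t},
\end{equation}
where the product is in increasing order. We claim that the even part of $\Psi$ is $\xi_{v_1}\cdots\xi_{v_k}$.

We may assume that the $v_t$ are distinct, since the general case follows by specialization. Let $\omega=\sum_{s<t}\theta_{v_s}\theta_{v_t}$. The skew-symmetric matrix of even size with all ones above the diagonal has Pfaffian~$1$. Therefore,
\[
\exp(\pm\omega)\,=\,\sum_{|T|\ \mathrm{even}}(\pm1)^{|T|/2}\,\theta_T.
\]
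For a set $U\subseteq[k]$ of even size, the coefficient of $\prod_{t\notin U}\xi_{v_t}$ in $\Psi$ is
\[
\sum_{T\subseteq U,\ |T|\ \mathrm{even}}(-1)^{|T|/2}\,\theta_T\,\theta_{U\smallsetminus T}.
\]
This is the $\theta_U$-term of $\exp(-\omega)\exp(\omega)=1$. It vanishes unless $U=\varnothing$, which proves the claim.

Finally, \eqref{eq:Psi} is computed on all paths at once by postponing one letter at a time. Give each vertex of the program a memory, which is either empty or holds an index $u\in[n]^2$. The memory is empty at the source and at the sink. On an edge labeled $\lambda\xi_v$, allow three moves:
\begin{itemize}
\item multiply by $\lambda a_v$, and keep the memory;
\item if the memory is empty, multiply by $\lambda$ and store $v$;
\item if the memory holds $u$, multiply by $-\frac\lambda2[a_u,a_v]$ and erase it.
\end{itemize}
All other edges keep the memory. On each path, the sequences of moves correspond to the sets $T$ in \eqref{eq:Psi}, with their elements paired consecutively. The commutators are central, so their positions do not matter. Each of them needs two extra vertices. The new program has polynomial size, and the even part of its value is $G(\xi,y)$. \qed

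\medskip

\section{Final remarks and open problems}\label{s:final}

\subsection{}
The two parts of Theorem~\ref{t:grass} leave a gap between polynomial size and size $2^{n^{o(1)}}$. We do not know whether a polynomial bound on $L_E(n)$ implies $\VBP=\VNP$. We also do not know whether Theorem~\ref{t:grass}(2) extends from $E$ to all Lie nilpotent algebras.

\subsection{}
The exponent in Lemma~\ref{l:upper} grows with the order. This is probably unavoidable, even for general algorithms. The number of $k$-cliques in a graph on $N$ vertices, multiplied by $k!$, is a read-twice sum with $M=k(k-1)$. Indeed, take a variable for each ordered pair $(i,j)$ with $i\ne j$, test that the variables with the same $i$ are equal, and test that the values of $(i,j)$ and $(j,i)$ are adjacent. By Lemma~\ref{l:swap}, computing the Cayley determinant over $E_m$ is $\#\mathsf W[1]$-hard with parameter~$m$.

\subsection{}
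In positive characteristic, Corollary~\ref{c:fg} covers only finite-dimensional algebras over infinite fields. Over a finite field there are inhomogeneous identities, and the argument in Section~\ref{s:lower} does not apply as it stands. The classification in these remaining cases is open.

\subsection{}
For right-quantum matrices, the corrections in Example~\ref{ex:three} vanish, while for algebras of bounded order they stop after a bounded number of steps. It would be interesting to combine the two mechanisms. Is there a small ABP for matrices which satisfy the relations of \cite{PS26} only modulo a nilpotent ideal generated by central elements?

\end{document}
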